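\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A note on static extremal horizons in dimension five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we consider static near-horizon geometries of five-dimensional Einstein--Maxwell--Chern--Simons theory. They are described by closed 3-manifolds with a positive function $\psi$ and a 1-form $B$ such that
$$
\psi Ric=2\nabla^2\psi+\Phi g-2\psi B\otimes B
$$
for a function $\Phi$. For horizons with two rotational symmetries we solve the classification problem of Kunduri and Lucietti, both in minimal supergravity and in pure Einstein--Maxwell theory. Contrary to expectation, supergravity has static horizons carrying both electric and magnetic fields. For larger couplings we also construct static horizons with no continuous symmetry.
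\end{abstract}

\maketitle

\section{Introduction}

Every extremal black hole has a near-horizon geometry, which solves the field equations by itself. Classifying these geometries is the first step in classifying the black holes. Here the field equations are those of five-dimensional Einstein--Maxwell--Chern--Simons theory,
$$
\hat R_{ab}=2F_{ac}F_b{}^c-\tfrac13F_{cd}F^{cd}\,\hat g_{ab},\qquad dF=0,\qquad d\star F+\tfrac{2\xi}{\sqrt3}F\wedge F=0.
$$
The coupling $\xi=0$ gives pure Einstein--Maxwell theory and $|\xi|=1$ gives minimal supergravity.

By \cite[Section 3.1]{KL09}, a static near-horizon geometry with exact rotation 1-form and nonzero Maxwell field is a warped product $\hat g=\psi^2g_{AdS_2}+g$ over a closed, connected, oriented manifold $(M^3,g)$, with $F=\frac{\sqrt3}2Q\,\mathrm{vol}_{AdS_2}+*B$. Here $Q$ is a constant and $B$ is a 1-form on $M$. The field equations become
\begin{gather}
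\psi Ric=2\nabla^2\psi+\frac{Q^2}{2\psi^3}g+\psi\Big(\frac43|B|^2g-2B\otimes B\Big),\label{E}\\
\frac12\Delta\psi^2=\frac{Q^2}{\psi^2}+\frac23\psi^2|B|^2-1,\label{W}\\
\Div B=0,\qquad *d(\psi^2B)=2\xi QB.\label{M}
\end{gather}
We call a smooth solution with $\psi>0$ a \emph{static horizon}. It is \emph{dyonic} if $Q\neq0$ and $B\not\equiv0$, and \emph{toric} if $(g,\psi,B)$ is invariant under an effective action of $T^2$. The equations are invariant under the scaling $(g,\psi,B,Q)\mapsto(c^2g,c\psi,B,cQ)$.

In four dimensions the only static near-horizon geometry with a Maxwell field is $AdS_2\times S^2$ \cite{CT}. The five-dimensional problem was taken up by Kunduri and Lucietti in \cite{KL09}; see also their survey \cite{KL13}. Assuming toric symmetry, they showed that a non-exact rotation 1-form leads to $AdS_3\times S^2$, and they found all solutions with $B=0$. With a magnetic field the classification was left open. They asked whether there are solutions with $Q=0$, and whether $AdS_2\times S^1\times S^2$ is the only dyonic solution for $\xi=0$. They found dyonic examples for $|\xi|<\frac12$ and suggested that there may be none otherwise.

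\begin{problem}[\cite{KL09}]\label{problem}
Classify the toric static horizons in pure Einstein--Maxwell theory and in minimal supergravity. Are there dyonic static horizons when $|\xi|\ge\frac12$?
\end{problem}

It is asserted in \cite[Lemma 1]{KL09}, and repeated in \cite[Proposition 6.3]{KL13}, that $\psi$ is constant on a dyonic horizon when $\xi\ne0$. The argument given there treats the function $2\xi Q\psi^{-2}$ as a constant in an eigenform expansion, and the assertion turns out to be false. Without this restriction we are able to solve Problem \ref{problem}. Our main tool is a quantity $D$, built from $g$ and $B$, which obeys the identity
$$
\ddot D+VD=8(1-\xi^2)\,(\delta\omega)^{\displaystyle\cdot}
$$
along the orbit space (see Proposition \ref{key} for the notation). It singles out the supergravity coupling.

\begin{thm}\label{sugra}
Suppose that $|\xi|=1$. Up to scaling, orientation and finite covering, the toric static horizons are exactly the following ones on $S^3$, where $Q=1$, $a\ge1$ and $\tau_0\in\mathbb R$:
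\begin{align*}
g&=\frac{\psi^4}{u}d\tau^2+\frac{P(t)\,d\phi_1^2+6(a^2-1)(at-1+at^{-1})\,d\phi_1d\phi_2+P(t^{-1})\,d\phi_2^2}{8u^2},\\
\psi^2&=u\sech^2(\tau-\tau_0),\\
B&=\sqrt{\tfrac38(a^2-1)}\ \frac{(2a-t^{-1})\,d\phi_1+(2a-t)\,d\phi_2}{u\psi^2}.
\end{align*}
Here $\tau\in\mathbb R$, $t=e^{2\tau}$,
$$
u=\tfrac14(at+4a^2-2+at^{-1}),\qquad P(t)=a^3t+3a^2+(9a^3-6a)t^{-1}+t^{-2},
$$
and the periods of $\phi_1,\phi_2$ are fixed by smoothness.
\end{thm}

The members with $a=1$ are the purely electric horizons of \cite{KL09}. Those with $a>1$ are dyonic and have non-constant $\psi$. Their rational form agrees with \cite{KL11}, where the hidden symmetry of supergravity is used to describe the general local toric near-horizon solution. We have not found this static family identified in the literature, and our proof does not use the hidden symmetry. For the other couplings we prove the following.

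\begin{thm}\label{other}
Toric static horizons have $Q\ne0$ for every $\xi$. Moreover:
\begin{itemize}
\item[(i)] If $\xi=0$, then either $B=0$ and the horizon is as in Theorem \ref{sugra} with $a=1$, or $\psi$ is constant, $B$ is parallel and $g$ is locally a round cylinder $\mathbb R\times S^2$.
\item[(ii)] If $\frac12\le|\xi|<1$, then there is no toric dyonic horizon.
\item[(iii)] If $|\xi|>\frac32$, then there is a toric dyonic horizon on $S^3$ for each integer $k$ with $3\le k<2|\xi|$. Different $k$ give different horizons.
\end{itemize}
\end{thm}

We do not know whether toric dyonic horizons exist for $1<|\xi|\le\frac32$.

Rotating extremal horizons always carry a Killing field, by Dunajski and Lucietti \cite{DL} and Colling \cite{Col}. We show that static ones need not have any continuous symmetry.

\begin{thm}\label{nosym}
For each integer $k\ge3$ and each neighborhood of $k/2$, there is a coupling $\xi$ in that neighborhood and a dyonic static horizon on $S^3$ such that no nonzero vector field preserves both $g$ and $B$.
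\end{thm}

The paper is arranged as follows. In Section 2 we reduce the toric problem to a first order system and derive the identity for $D$. In Section 3 we prove Theorems \ref{sugra} and \ref{other}. In Section 4 we drop the symmetry and prove Theorem \ref{nosym}.

\section{Preliminaries}

We orient $M$ so that $\mu:=2\xi Q\ge0$. When $Q\neq0$ we scale so that $Q^2=1$, and then $\mu=2|\xi|$. Let $S$ be the difference of the two sides of \eqref{E}, divided by $\psi$.

\begin{lemma}\label{bianchi}
If \eqref{W} and \eqref{M} hold, then $\psi^{-2}\Div(\psi^2S)=\frac12d\tr S$.
\end{lemma}

\begin{proof}
Equation \eqref{W} is the $AdS_2$ block of the Einstein equation for $\hat g$. Hence $S$, extended by zero, is the difference of the two sides of that equation. By \eqref{M} the stress tensor of $F$ is divergence free. The lemma is now the contracted Bianchi identity for $\hat g$.
\end{proof}

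Consider a toric static horizon. By \eqref{W}, $Q$ and $B$ do not both vanish. The trace of \eqref{E} is $(-2\Delta+R)\psi=(\frac32Q^2\psi^{-4}+2|B|^2)\psi$. So $-2\Delta+R$ is a positive operator, and hence so is $-8\Delta+R$. This excludes $M=T^3$ \cite{SY}. The orbit space is therefore an interval, and at its ends generators $X_-$ and $X_+$ of the action vanish. On the regular part
$$
g=ds^2+G_{ij}(s)\,d\phi_id\phi_j,
$$
where $\phi_1,\phi_2$ are any linear coordinates on the torus. The function $*B(\partial_1,\partial_2)$ is constant and vanishes at the ends. So $\beta=\psi^2B$ has no $ds$ component, and we view it as a column vector. Put
$$
\delta=\det G,\qquad v=\psi^2\sqrt\delta,\qquad d\tau=\frac{ds}v,\qquad m=\delta|\beta|^2,\qquad E=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
$$
Then $\tau$ ranges over $\mathbb R$. A dot denotes $d/d\tau$. The next reduction is essentially that of \cite{KL09}.

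\begin{lemma}\label{reduce}
For suitably oriented and scaled $\phi_1,\phi_2$ and some $\tau_0$,
\begin{gather}
(G^{-1}\dot G)^{\displaystyle\cdot}=-(Q^2\delta+\tfrac83m)I+4\delta G^{-1}\beta\beta^T,\qquad \dot\beta=\mu GE\beta,\label{T}\\
\psi^2\delta=\sech^2(\tau-\tau_0).\label{psi}
\end{gather}
Conversely, smooth toric data on $M$ of the above form satisfying \eqref{T} and \eqref{psi} define a static horizon.
\end{lemma}

\begin{proof}
The orbit block of $Ric-2\psi^{-1}\nabla^2\psi$ is the endomorphism $-\frac12v^{-2}(G^{-1}\dot G)^{\displaystyle\cdot}$, and its mixed components vanish. So \eqref{T} expresses the orbit block of \eqref{E} together with \eqref{M}. Its trace is
\begin{equation}\label{trace}
(\log\delta)^{\displaystyle\cdot\cdot}=-2Q^2\delta-\tfrac43m.
\end{equation}
Equation \eqref{W} reads $(\log\psi)^{\displaystyle\cdot\cdot}=Q^2\delta+\frac23m-\psi^2\delta$. Given \eqref{trace}, this is the Liouville equation $(\log\psi^2\delta)^{\displaystyle\cdot\cdot}=-2\psi^2\delta$. Its solutions are $c^2\sech^2c(\tau-\tau_0)$, and we get $c=1$ by scaling the $\phi_i$.

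For the converse it remains to treat $S=f\,ds^2$. By Lemma \ref{bianchi}, $fv^2$ is constant. It vanishes at the ends, so $f=0$.
\end{proof}

Smooth invariant data are smooth functions of $e^{\mp2\tau}$ up to the end $\tau=\pm\infty$. There $GX_\pm$ and $\beta^TX_\pm$ vanish, and $\delta$ vanishes to first order. It follows that $G^{-1}\dot G\to\mp2\Pi_\pm$, where $\Pi_\pm$ is a projection onto $\mathbb RX_\pm$. We will often use the following fact, which is proved by integrating twice from $-\infty$:
\begin{equation}\label{U}
|\ddot f|\le Ce^{2\tau}(|f|+|\dot f|)\ \text{ and }\ f,\dot f\to0\text{ at }-\infty\quad\Longrightarrow\quad f\equiv0 .
\end{equation}

For the rest of this section let $\mu>0$, and write $\beta=\mu A$ and $J=\diag(-1,1)$. We will show that \eqref{T} integrates to the polynomial system
\begin{equation}\label{sys}
\begin{gathered}
\dot A=\mu GEA,\qquad \dot y=-\delta-\tfrac23m,\\
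\dot G=\tfrac12(GJ+JG)+yG-(AA^T)^{\displaystyle\cdot},
\end{gathered}
\end{equation}
in which $\delta=\det G$ and
$$
m=\mu^2(EA)^TG(EA)=\mu(\dot A_1A_2-A_1\dot A_2).
$$
The system is invariant under translation of $\tau$ and under the rescaling $(\phi_1,\phi_2)\mapsto(c\phi_1,c^{-1}\phi_2)$, $c\ne0$. It is also invariant under the \emph{reflection} that reverses $\tau$ and $y$ and exchanges the two indices.

We say that a solution is \emph{regular at $-\infty$} if it is a smooth function of $t=e^{2\tau}$ up to $t=0$, where
$$
G=\diag(\gamma,0),\qquad A=(\alpha,0)^T,\qquad y=1,\qquad \partial_tG_{22}>0,
$$
with $\gamma>0$. We will also meet the \emph{degenerate} case $\gamma=0$. Regularity at $+\infty$ is defined by reflection.

\begin{lemma}\label{ivp}
For all $\gamma\ge0$ and $\alpha\in\mathbb R$ there is such a solution, depending analytically on $(t,\gamma,\alpha)$. Every regular or degenerate solution exists for all $\tau$ and satisfies, with $p=\mu A_1A_2$,
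\begin{gather}
\mu G_{12}=m,\qquad \dot G=G(J+y)-2\dot AA^T,\label{Gdot}\\
\ddot A=(J+y)\dot A-(\mu^2\delta+2m)A,\label{Addot}\\
\dot\delta=2y\delta,\qquad \dot m=ym-\dot p,\qquad y^2+\delta+\tfrac43(m+p)=1,\label{R1}\\
\dot p^2=m^2(1+4p)-4\mu^2\delta p^2,\label{R2}\\
\ddot p=y\dot p-m(1+4p-2m)-4\mu^2\delta p.\label{R3}
\end{gather}
If $\gamma>0$, then $G>0$ and $y$ has exactly one zero $\tau_*$, which is simple. In this case $A\equiv0$ if $\alpha=0$, and $m>0$ if $\alpha\neq0$.
\end{lemma}

\begin{proof}
The prescribed value at $t=0$ is an equilibrium of \eqref{sys}. In the variables $(G_{22},A_2,G_{12},A_1,y,G_{11})$ the linearization there is triangular with diagonal $(2,0,1,0,0,0)$. The strong unstable curve of the eigenvalue $2$ is a convergent power series in $t$ with $G_{22}=t+O(t^2)$, and it is analytic in the parameters.

Differentiating $m=\mu^2(EA)^TG(EA)$ gives $\dot m=ym-\dot p$. By \eqref{sys}, $\mu G_{12}$ satisfies the same equation. Their difference $Z$ is $O(e^{2\tau})$ and satisfies $\dot Z=yZ$ with $y\to1$, so $Z=0$. This says that $GJ-2\dot AA^T$ is symmetric, which proves \eqref{Gdot} and hence $\dot\delta=2y\delta$. The last expression in \eqref{R1} has zero derivative and tends to $1$. Differentiating $\dot A=\mu GEA$, and using the transpose of \eqref{Gdot} and $(GE)^2=-\delta I$, we get \eqref{Addot}.

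In components $\dot A=\mu GEA$ reads
\begin{equation}\label{comp}
\dot A_1+mA_1=\mu G_{11}A_2,\qquad \dot A_2-mA_2=-\mu G_{22}A_1.
\end{equation}
Multiplying these gives $\mu\dot A_1\dot A_2=m^2-\mu^2\delta p$. Now \eqref{R2} follows from $\dot p^2-m^2=4\mu p\dot A_1\dot A_2$, and \eqref{R3} follows from \eqref{Addot}.

By \eqref{Gdot}, $\dot G$ is $G$ times a matrix, so $G$ has constant rank. It therefore stays positive definite if $\gamma>0$ and semidefinite if $\gamma=0$. Thus $m,\delta\ge0$, and \eqref{R2} forces $\dot p=0$ wherever $p<-\frac14$. So $p\ge-\frac14$, and $y,\delta,m,p$ are bounded by \eqref{R1}. Then \eqref{Addot} and \eqref{Gdot} give global existence.

Let $\gamma>0$. Then $\dot y\le-\delta<0$, and $\delta$ increases while $y>0$. This gives $\tau_*$. If $\alpha=0$, then $A_1\equiv0$ by \eqref{Addot} and \eqref{U}, and $A_2\equiv0$ by \eqref{comp}. Otherwise $A$ is a nonzero solution of a linear first order system, so $m>0$.
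\end{proof}

\begin{prop}\label{equiv}
Suppose that $\mu>0$. In suitable coordinates $\phi_i$, each toric static horizon gives a solution of \eqref{sys} that is regular at both ends. Conversely, each such solution and each $\tau_0$ define a toric static horizon on $S^3$ through \eqref{psi}. It finitely covers any horizon with the same data.
\end{prop}

\begin{proof}
Put $y=\dot\delta/2\delta$. Then $\dot y=-\delta-\frac23m$ by \eqref{trace}, and $y\to\mp1$ at $\pm\infty$. From $\dot A=\mu GEA=\mu\delta EG^{-1}A$ we get
$$
4\delta G^{-1}\beta\beta^T=-4\mu E\dot AA^T=-2\mu E(AA^T)^{\displaystyle\cdot}+2mI.
$$
So the first equation in \eqref{T} says that $G^{-1}\dot G+2\mu EAA^T-yI$ is a constant matrix. Evaluating it at the ends shows that it has eigenvectors $X_\pm$ with eigenvalues $\mp1$. We may thus take $\partial_1$ along $X_+$ and $\partial_2$ along $X_-$, and then the matrix is $J$. Multiplying by $G$ and symmetrizing gives \eqref{sys}.

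Conversely, by \eqref{Gdot} this computation can be reversed. In the polar coordinates $(e^\tau,\phi_2)$ the data extend smoothly over $\tau=-\infty$ for exactly one period of $\phi_2$, namely the one that removes the cone angle. The same holds for $\phi_1$ at $+\infty$. The resulting manifold is $S^3$, and Lemma \ref{reduce} applies.
\end{proof}

We can now state the key identities. Put
$$
\epsilon=4-\mu^2,\qquad \omega=m+2p,\qquad \ell=3m+4p,\qquad V=2(\mu^2-1)\delta+\tfrac83m,
$$
$$
D=\dot p-y(3m+8p),\qquad K=\tfrac43\ell^2+3\delta\ell-8\omega .
$$

\begin{prop}\label{key}
A solution of \eqref{sys} that is regular or degenerate at $-\infty$ satisfies
\begin{gather}
\dot\omega=D+4y\omega,\qquad \dot\ell=D+2y\ell,\qquad \dot D+4yD=2K+4\epsilon\delta p,\label{K1}\\
\ddot D+VD=2\epsilon(\delta\omega)^{\displaystyle\cdot},\label{K2}\\
D\big(\dot p+y(3m+8p)\big)=(m+4p)K+4\epsilon\delta p^2,\label{K3}\\
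(m+p)K=m^2-y^2\ell^2-\delta\ell p.\label{K4}
\end{gather}
If $\gamma>0$ and $\lambda=\mu^2\alpha^2/\gamma$, then at $-\infty$
\begin{equation}\label{exp}
\ell=\lambda\delta+O(\delta^2),\quad \omega=\frac{\lambda(4\lambda+3\mu^2-3)}{24}\delta^2+O(\delta^3),\quad D=O(\delta^3).
\end{equation}
\end{prop}

\begin{proof}
The first two formulas in \eqref{K1} follow from $\dot m=ym-\dot p$. By \eqref{R3},
$$
\dot D+4yD=-m+\tfrac43mp+4m^2+\delta\big(3m+(8-4\mu^2)p\big)-y^2(15m+32p).
$$
Eliminating $y^2$ by \eqref{R1} gives the third formula. It can be rewritten as
$$
\dot D-2\epsilon\delta\omega=-4yD+2K-2\epsilon\delta m.
$$
We differentiate this, using $\dot K=4yK+(\frac83\ell+3\delta-8)D$ and $(\delta m)^{\displaystyle\cdot}=-\delta D-8y\delta p$. The right hand side becomes
$$
\big(16y^2-16+10\delta+2\epsilon\delta+\tfrac83m+\tfrac{16}3\ell\big)D=-VD,
$$
which proves \eqref{K2}.

The left hand side of \eqref{K3} is $\dot p^2-y^2(3m+8p)^2$. We insert \eqref{R1} and \eqref{R2} and use the factorizations
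\begin{gather*}
m^2-(3m+8p)^2=-8(m+4p)\omega,\qquad (3m+8p)^2-16p^2=3(m+4p)\ell,\\
3m^2p+(m+p)(3m+8p)^2=(m+4p)\ell^2 .
\end{gather*}
Similarly \eqref{K4} follows from \eqref{R1} and $\ell^2-8\omega(m+p)=m^2$.

Finally $m=\lambda\delta+O(\delta^2)$. Then $\dot m=ym-\dot p$ gives $p=-\frac\lambda2\delta+O(\delta^2)$. Hence $\omega=O(\delta^2)$ and $D=\delta^2(\omega/\delta^2)^{\displaystyle\cdot}=O(\delta^3)$. The terms of order $\delta^2$ in the third formula of \eqref{K1} determine the leading coefficient of $\omega$.
\end{proof}

\section{Toric cases}

We begin with the case in which the Chern--Simons term drops out.

\begin{prop}\label{zero}
Suppose that a toric static horizon has $\mu=0$ and $B\not\equiv0$. Then $Q\ne0$, $\psi$ is constant, $B$ is parallel and $g$ is locally a round cylinder.
\end{prop}

\begin{proof}
By \eqref{T}, $\beta$ is constant. It annihilates $X_\pm$, so we may take $\partial_1$ along both of them and $\beta=c\,d\phi_2$. The second row of $G^{-1}\dot G$ tends to zero at both ends. Its first entry, $\delta^{-1}G_{11}^2(G_{12}/G_{11})^{\displaystyle\cdot}$, is constant by \eqref{T} and therefore vanishes. So we may assume that $G$ is diagonal. The second entry gives
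$$
(\log G_{22})^{\displaystyle\cdot\cdot}=\tfrac43m-Q^2\delta .
$$
Integrating over $\mathbb R$ shows that $Q\ne0$.

Let $w=\log(3\delta/4m)$, which is $\log G_{22}$ up to a constant, and let $z=-\frac14(\log\delta m)^{\displaystyle\cdot}$. By \eqref{trace}, $\dot z=\frac34\delta+m$, and $z$ increases from $-1$ to $1$. Moreover
$$
\ddot w=-\tfrac43\dot z\tanh\tfrac w2,\qquad \dot z=1-z^2-\tfrac3{16}\dot w^2 .
$$
The second identity holds because its two sides have the same derivative and vanish at $-\infty$.

Suppose that $w_0=w(-\infty)>0$, and put $T=\tanh(w_0/2)$. As long as $w>0$ and $z\le0$, we have $0<-\dot w\le\frac43T(1+z)$. Hence $\dot z\ge\frac23(1+z)$ and $-dw/dz\le2T<w_0$. So $w$ is still positive at $z=0$, and $w\dot w<0$ there. The same conclusion holds if $w_0<0$, while $w\equiv0$ if $w_0=0$, by \eqref{U}. Arguing from the other end gives $w\dot w>0$ at $z=0$ unless $w\equiv0$. Therefore $w\equiv0$.

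Now $G_{22}$ is constant, and \eqref{trace} gives $\delta=\frac23\sech^2(\tau-\tau_1)$ for some $\tau_1$. Smoothness requires $|\partial_s\sqrt{G_{11}}|$ to have the same limit at both ends. At each end this limit is the value of $\psi^{-2}G_{22}^{-1/2}$. So $\tau_1=\tau_0$ by \eqref{psi}. Hence $\psi$ is constant and the proposition follows.
\end{proof}

Next we treat supergravity, where $D$ vanishes identically.

\begin{proof}[Proof of Theorem \ref{sugra}]
By Proposition \ref{zero}, $Q\ne0$, so $\mu=2$. Consider any solution of \eqref{sys} that is regular at $-\infty$. Since $\epsilon=0$, \eqref{K2} and \eqref{U} give $D\equiv0$. Write $\lambda=3(a^2-1)$ with $a\ge1$. By \eqref{K1} and \eqref{exp},
$$
\ell=3(a^2-1)\delta,\qquad \omega=\tfrac38(a^2-1)(4a^2-1)\delta^2 .
$$
As $2(m+p)=\ell-\omega$, \eqref{R1} shows that $u=1/\delta$ satisfies
$$
\dot u^2=(2u-2a^2+1)^2-a^2 .
$$
After a translation of $\tau$ we get $2u=2a^2-1+a\cosh2\tau$, as in the theorem. Hence
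$$
m=\frac{3(a^2-1)(at-1+at^{-1})}{4u^2},\qquad p=\frac{3(a^2-1)(2a-t)(2a-t^{-1})}{16u^2}.
$$

Suppose that $a>1$. We integrate $\dot A_1/A_1=(\dot p+m)/2p$ and rescale the $\phi_i$ to obtain
$$
A=\sqrt{\tfrac3{32}(a^2-1)}\ u^{-1}\,(2a-t^{-1},\ 2a-t)^T .
$$
Then $G_{12}=m/2$, and \eqref{comp} gives $G_{11}=P(t)/8u^2$ and $G_{22}=P(t^{-1})/8u^2$. If $a=1$, then $A=0$, and \eqref{Gdot} gives $G=\diag(1-\tanh\tau,1+\tanh\tau)$ after rescaling. This agrees with the same formulas.

These formulas are invariant under the reflection, so the solution is also regular at $+\infty$. Every $a\ge1$ occurs by Lemma \ref{ivp}. The theorem now follows from Proposition \ref{equiv}.
\end{proof}

When $B=0$ the coupling does not appear in the equations. So Theorem \ref{sugra} and Proposition \ref{zero} prove the first assertion of Theorem \ref{other} and part (i). Just below the supergravity coupling, $D$ has a sign.

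\begin{prop}\label{sign}
Suppose that $1\le\mu<2$, and that a solution of \eqref{sys} is regular at $-\infty$ with $\alpha\ne0$. Then $D>0$ on $(-\infty,\tau_*]$.
\end{prop}

\begin{proof}
Put $f=2\epsilon\delta\omega$. By \eqref{K2},
\begin{equation}\label{int}
\dot D=f-\int_{-\infty}^\tau VD .
\end{equation}
Together with \eqref{exp}, this shows that $\omega$ and $D$ are positive near $-\infty$. Suppose that $D$ has a first zero $\tau_1\le\tau_*$, so that $\dot D(\tau_1)\le0$. On $(-\infty,\tau_1]$ we have $\omega>0$ and $\dot f\ge6yf$ by \eqref{K1}. By \eqref{R1},
$$
1-y^2=-\dot y+\tfrac23\omega\ge-\dot y,
$$
so $f(1-y^2)^{-3}$ is nondecreasing. Since $0\le V\le-6\dot y$, \eqref{int} gives $\dot D\le f$. As $y$ is decreasing, it follows that $D\le f/(6y)$ where $y>0$. Therefore
$$
\int_{-\infty}^\tau VD\le\frac f{(1-y^2)^3}\int_y^1\frac{(1-z^2)^3}z\,dz<\frac{1-y^2}{8y^2}f,
$$
where we used $1/z<z/y^2$. Thus $\dot D>0$ as long as $y\ge\frac13$, and so $y(\tau_1)<\frac13$.

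At $\tau_1$, \eqref{K3} and \eqref{K1} give
$$
(m+4p)K=-4\epsilon\delta p^2,\qquad (m+4p)\dot D=4\epsilon\delta p\,\omega .
$$
If $p>0$, the second identity gives $\dot D>0$. If $p\le0$, then $\omega>0$ implies $0<\ell\le3m$ and $m+p>0$, so $K>0$ by \eqref{K4}. The first identity then forces $p<0$ and $m+4p<0$, and again $\dot D>0$. Both cases are contradictions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{other}(ii)]
On a toric dyonic horizon, Proposition \ref{sign} gives $\dot p(\tau_*)=D(\tau_*)>0$. Applied to the reflected solution, it gives $\dot p(\tau_*)<0$. This is impossible.
\end{proof}

For large couplings we use a shooting argument.

\begin{proof}[Proof of Theorem \ref{other}(iii)]
Fix $\mu>k\ge3$. For the solutions of Lemma \ref{ivp} with $\gamma,\alpha>0$, define a continuous angle $\theta$, with $\theta(-\infty)=0$, by
$$
\big(\sqrt{G_{22}}A_1,\ -\sqrt{G_{11}}A_2\big)=r(\cos\theta,\sin\theta),\qquad r>0.
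$$
The zeros of $p$ are the times at which $\theta\in\frac\pi2\mathbb Z$, and $\dot\theta>0$ at these times by \eqref{comp}. The value $\theta_*=\theta(\tau_*)$ is continuous in $(\gamma,\alpha)$. Replacing $A$ by $A/\alpha$, we see that it extends continuously to $\alpha=0$.

Suppose that $\theta_*=(2k-1)\pi/4$. Rescale the $\phi_i$ so that $G_{11}=G_{22}$ at $\tau_*$. Then $A_1=\pm A_2$ there. By uniqueness the solution agrees with its reflection about $\tau_*$, up to the sign of $A$. So it is regular at both ends and defines a dyonic horizon on $S^3$. The function $B(X_+)B(X_-)$ vanishes on exactly $2k-2$ regular orbits, which distinguishes the values of $k$. It therefore suffices to show that $\theta_*$ takes values on both sides of $(2k-1)\pi/4$.

First let $\alpha=0$. With $x=\tanh\tau$ we may take $G=\diag(1-x,1+x)$, and
$$
\dot\theta=\mu\sech\tau-\tfrac12\sin2\theta,\qquad \theta\sim\mu e^\tau\ \text{ at }-\infty.
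$$
So $\theta_*$ is strictly increasing in $\mu$. For $\mu=k$ the linear equation for the limit of $A/\alpha$ reads $(1+x)A_1'=kA_2$, $(1-x)A_2'=-kA_1$. Up to a factor, its solution bounded at $x=-1$ is
$$
A_1=(1-x)P^{(1,0)}_{k-1}(x),\qquad A_2(x)=\pm A_1(-x),
$$
where $P^{(1,0)}_{k-1}$ is the Jacobi polynomial. Thus $A_1A_2$ has $k-1$ zeros in $(-1,0)$, and $A_1=\pm A_2$ at $0$. This means that $\theta_*=(2k-1)\pi/4$ for $\mu=k$. Hence $\theta_*>(2k-1)\pi/4$ for our $\mu$.

Next let $\alpha=1$ and $\gamma=0$. Then $\delta\equiv0$, so $D\equiv0$ by \eqref{K2} and \eqref{U}, and $K\equiv0$ by \eqref{K1}. Hence $\omega=\ell^2/6$ and
$$
y=1-\tfrac13\ell,\qquad \dot\ell=2y\ell,\qquad p=\tfrac14\ell(\ell-2).
$$
Let $\tau_2$ be the time at which $\ell=\frac83$. On $0\le t\le e^{2\tau_2}$ the function $p/t$ has exactly one zero, which is simple. At $\tau_2$ we have $y=\frac19$ and $q:=\sqrt{1+4p}=\frac53$. So for small $\gamma>0$ we have $\tau_2<\tau_*$, the function $p$ has exactly one zero before $\tau_2$, and $q-3y>1$ at $\tau_2$. By \eqref{R2}, $|\dot q|\le2m\le-3\dot y$, so $q-3y$ is nondecreasing. Therefore $p>0$ on $[\tau_2,\tau_*]$, and $\theta_*<\pi<(2k-1)\pi/4$.
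\end{proof}

\section{Without symmetry}

In this section we perturb the horizon $(\bar g,\psi,B)=(\bar g,1,0)$ with $Q=1$, where $\bar g$ is the round metric of radius $2$ on $S^3=SU(2)$. We use DeTurck's gauge \cite{DeT}, and we isolate a simple eigenvalue by a finite group, as is usual in equivariant bifurcation theory.

We recall the spectral facts that we need (see \cite{Fol}). Let $\mathcal H_j$ denote the harmonic polynomials of degree $j$ on $\mathbb R^3$. All identifications below are as representations of $SU(2)\times SU(2)$.
\begin{itemize}
\item On functions, $-\Delta$ has eigenvalues $j(j+2)/4$, $j\ge0$. The eigenspace of $2$ is $\mathcal H_1\otimes\mathcal H_1$.
\item On closed 2-forms, $d*$ has eigenvalues $\pm j/2$, $j\ge2$. The eigenspace of an integer $k\ge1$ is $\mathcal H_k\otimes\mathcal H_{k-1}$.
\item The eigenvalues $\pm1$ of $d*$ correspond to the Killing fields, which form $\mathcal H_1\oplus\mathcal H_1$.
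\end{itemize}

\begin{lemma}\label{group}
For each $k\ge3$ there are a finite group $\Gamma\subset SU(2)\times SU(2)$ and a character $\chi:\Gamma\to\{\pm1\}$ with the following properties.
\begin{itemize}
\item[(i)] $\Gamma$ fixes no nonzero Killing field and no nonzero solution of $\Delta f+2f=0$.
\item[(ii)] The $\chi$-equivariant solutions of $d*\Omega=k\Omega$ form a line $\mathbb R\Omega_0$.
\item[(iii)] No nonzero Killing field preserves $\Omega_0$.
\end{itemize}
\end{lemma}

\begin{proof}
For $j\ge2$ let $\Gamma_j\subset SU(2)$ be the preimage of the dihedral group generated by the rotation through $\pi/j$ about the $x_3$-axis and the half-turn about the $x_1$-axis. Let $\chi_j$ be $-1$ on the first generator and $1$ on the second. The $\chi_j$-equivariant elements of $\mathcal H_j$ are the multiples of $v_j=\mathrm{Re}(x_1+ix_2)^j$, and $\Gamma_j$ fixes no nonzero element of $\mathcal H_1$. So $\Gamma=\Gamma_k\times\Gamma_{k-1}$, $\chi=\chi_k\chi_{k-1}$ and $\Omega_0=v_k\otimes v_{k-1}$ satisfy (i) and (ii).

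If $(Y,Y')\in\mathfrak{su}(2)\oplus\mathfrak{su}(2)$ annihilates $\Omega_0$, then $Yv_k=0$ and $Y'v_{k-1}=0$, because $Yv_k\perp v_k$. Since $v_j$ has finite stabilizer for $j\ge2$, this proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{nosym}]
Fix $0<\sigma<1$. Our unknowns are a $\Gamma$-invariant pair $(g,\psi)$ of class $C^{2,\sigma}$, a number $\mu$, and a closed $\chi$-equivariant 2-form $\Omega$ of class $C^{1,\sigma}$ with $\Omega-\Omega_0\perp\Omega_0$ in $L^2(\bar g)$. Put $B=\sqrt\eta*\Omega$ and
$$
W=\tr_g(\nabla^g-\nabla^{\bar g})-2\nabla\log\psi .
$$
We consider the system
\begin{equation}\label{gauge}
S=\tfrac12\mathcal L_Wg,\qquad \text{equation \eqref{W}},\qquad d(\psi^2*\Omega)=\mu\Omega .
\end{equation}
The last equation takes values in the closed $\chi$-equivariant forms of class $C^{0,\sigma}$. The system is affine in $\eta$, and $(\bar g,1,k,\Omega_0)$ solves it at $\eta=0$.

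At this solution, the first two equations linearize in a variation $(h,f)$ of $(g,\psi)$ to
$$
\tfrac12\big(\nabla^*\nabla h+\tfrac32\mathring h-h\big)+2f\bar g\qquad\text{and}\qquad \Delta f+2f,
$$
where $\mathring h$ is the trace-free part of $h$. They do not involve $\mu$ or $\Omega$. The operator $\Delta+2$ is invertible on invariant functions by Lemma \ref{group}(i). The operator in $h$ is positive on trace-free tensors. It is invertible on multiples of $\bar g$, since $1$ is not an eigenvalue of $-\Delta$. In $(\mu,\Omega)$ the third equation linearizes to $(d*-k)\Omega'-\mu'\Omega_0$. This is an isomorphism by Lemma \ref{group}(ii) and self-adjointness.

So the full linearization is block triangular and invertible. By the implicit function theorem, \eqref{gauge} has solutions $(g_\eta,\psi_\eta,\mu_\eta,\Omega_\eta)$ for small $\eta>0$, converging to $(\bar g,1,k,\Omega_0)$ as $\eta\to0$. They are smooth by elliptic regularity.

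Equation \eqref{M} holds with $\xi=\mu_\eta/2$. So Lemma \ref{bianchi} gives
$$
\psi^{-2}\Div(\psi^2\mathcal L_Wg)-d\Div W=0 .
$$
At $\eta=0$ this operator on $W$ is $1-\Delta_H$, where $\Delta_H$ is the Hodge Laplacian. By the spectra listed above its kernel consists of the Killing fields. It is therefore invertible on $\Gamma$-invariant fields, and it remains so for small $\eta$. Hence $W=0$, and we have a dyonic static horizon.

Finally, suppose that for a sequence $\eta\to0$ there are vector fields of sup norm one preserving $g_\eta$ and $B$, and hence $\Omega_\eta$. Being Killing fields, they are bounded in $C^2$. A subsequence converges in $C^1$ to a nonzero Killing field of $\bar g$ that preserves $\Omega_0$. This contradicts Lemma \ref{group}(iii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{CT} P. T. Chru\'sciel and P. Tod, \emph{The classification of static electro-vacuum space-times containing an asymptotically flat spacelike hypersurface with compact interior}, Comm. Math. Phys. \textbf{271} (2007), 577--589.

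\bibitem{Col} A. Colling, \emph{Symmetries of extremal horizons}, arXiv:2512.10200.

\bibitem{DeT} D. DeTurck, \emph{Deforming metrics in the direction of their Ricci tensors}, J. Differential Geom. \textbf{18} (1983), 157--162.

\bibitem{DL} M. Dunajski and J. Lucietti, \emph{Intrinsic rigidity of extremal horizons}, arXiv:2306.17512.

\bibitem{Fol} G. B. Folland, \emph{Harmonic analysis of the de Rham complex on the sphere}, J. Reine Angew. Math. \textbf{398} (1989), 130--143.

\bibitem{KL09} H. K. Kunduri and J. Lucietti, \emph{Static near-horizon geometries in five dimensions}, Class. Quantum Grav. \textbf{26} (2009), 245010, arXiv:0907.0410.

\bibitem{KL11} H. K. Kunduri and J. Lucietti, \emph{Constructing near-horizon geometries in supergravities with hidden symmetry}, JHEP \textbf{07} (2011), 107, arXiv:1104.2260.

\bibitem{KL13} H. K. Kunduri and J. Lucietti, \emph{Classification of near-horizon geometries of extremal black holes}, Living Rev. Relativ. \textbf{16} (2013), 8, arXiv:1306.2517.

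\bibitem{SY} R. Schoen and S.-T. Yau, \emph{Existence of incompressible minimal surfaces and the topology of three dimensional manifolds with non-negative scalar curvature}, Ann. of Math. \textbf{110} (1979), 127--142.

\end{thebibliography}

\end{document}
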